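\documentclass[11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{paralist}
\usepackage[colorlinks]{hyperref}

\newcommand{\DV}{\textsc{Distinct Vectors}}
\newcommand{\qDV}[3]{$#1$-\textsc{ary} $(#2,#3)$-\textsc{Distinct Vectors}}
\newcommand{\VC}{\textsc{Vertex Cover}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\js}{j^{*}}
\newcommand{\problemdef}[3]{\begin{quote}#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{quote}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}

\title{Selecting Dimensions that Distinguish Vectors: A Dichotomy for Every Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\DV{} asks for a small set of columns of a matrix on which the rows remain pairwise distinct. Froese, van Bevern, Niedermeier, and Sorge classified its complexity on binary matrices by the minimum~($h$) and the maximum~($H$) Hamming distance between rows, and asked what happens for larger alphabets. We give the classification for every alphabet size. For fixed $h$ and~$H$, the problem is polynomial-time solvable on ternary matrices if $H\le\max\{h+1,3\}$, on any larger fixed alphabet if $H\le\max\{h,3\}$, and on unbounded alphabets if $H\le\max\{h,2\}$. In all other cases it is NP-complete.

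We also show that the distances cannot be allowed to grow freely: the problem is NP-complete even for binary matrices with $h=H$. All tractable cases with $H\geq4$ are solvable in $2^{O(H^2)}$ times polynomial time, and under the Exponential Time Hypothesis this exponent is optimal, already for binary matrices.
\end{abstract}

\section{Introduction}

A data set often has many more features than are needed to tell its records apart. Finding a smallest sufficient set of features is a basic task in combinatorial feature selection~\cite{Cha00}. If records are rows and features are columns, then it reads as follows.

\problemdef{\DV}{A matrix $S\in\Sigma^{n\times d}$ with pairwise distinct rows, and $k\in\mathbb N$.}{Is there a set of at most $k$ columns on which no two rows coincide?}

Let $h$ and $H$ be the minimum and the maximum Hamming distance between two distinct rows, and let $q:=|\Sigma|$. Froese, van Bevern, Niedermeier, and Sorge~\cite{FBNS16} proved a dichotomy for $q=2$: for fixed $h$ and $H$, the problem is in P if $H\le2\lceil h/2\rceil+1$, and NP-complete otherwise. They named the extension to non-binary alphabets as a major open question. Their algorithms treat $H$ as a constant, which raises a second question: is homogeneous data still easy when the distances are close to each other but large? We answer both questions.

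\paragraph*{Related Work}
\DV{} is NP-hard~\cite{SR92} and hard to approximate within a logarithmic factor~\cite{Cha00}. With respect to~$k$, it is W[2]-hard on unbounded alphabets~\cite{BFS22,FBNS16}. On binary matrices, where it is also called \textsc{Test Cover}, a double-exponential dependence on~$k$ is necessary under the Exponential Time Hypothesis (ETH)~\cite{CFMT24,PS20}. De Bontridder et al.~\cite{DB03} related the case of two 1's per column to packing paths of length two. Koana, Froese, and Niedermeier~\cite{KFN} studied binary matrix completion under lower and upper bounds on the row distances. We know of no earlier extension of the dichotomy of~\cite{FBNS16}.

The algorithms in~\cite{FBNS16,KFN} rest on Deza's theorem~\cite{Dez74}, by which large equidistant binary codes are sunflowers. Hu, Huang, and Yu~\cite{HHY25} proved a $q$-ary version, from which tractability for fixed $q$ and $h=H$ follows easily. Boyvalenkov et al.~\cite{BDZZ19} bounded the size of $q$-ary codes with two consecutive distances, and Zhu and Tian~\cite{ZT26} described the structure of large codes with consecutive even distances. We take three ideas from~\cite{FBNS16}: looking for a large sunflower, using matchings on the columns outside its core, and padding incidence matrices by columns with a single nonzero entry.

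\paragraph*{Results and Outline}
Section~\ref{sec:dichotomy} contains our main result, a dichotomy for all triples $(q,h,H)$ that includes unbounded alphabets (Theorem~\ref{thm:main}). Exactly four kinds of alphabets behave differently: binary, ternary, larger but fixed, and unbounded.

The degree of the polynomial in our running times is an absolute constant. The main tool is a substitute for Deza's theorem that tolerates slightly unequal distances: in the relevant ranges, either some Hamming ball of radius $\lfloor H/2\rfloor$ contains $4H$ rows, or $O(H)$ columns suffice (Lemma~\ref{lem:nohub}).

In Section~\ref{sec:growing}, we let the distances be part of the input. Then even the binary case with $h=H$ is NP-complete. Table~\ref{tab:results} lists the resulting bounds. They are tight up to a constant factor in the exponent, except in the last three lines, where a factor of $\log H$ remains. Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:conc} lists open questions.

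\begin{table}[t]
\centering
\caption{Running times for the tractable cases, up to polynomial factors, when $q$, $h$, and $H$ are part of the input.}
\label{tab:results}
\begin{tabular}{lllll}
\toprule
Distances & Alphabet & Algorithm & Excluded by ETH & Theorems\\
\midrule
$H\le2$ & any & polynomial & -- & \ref{thm:small}\\
$h<H=3$ & any & $2^{O(q)}$ & $2^{o(q)}$ & \ref{thm:small}, \ref{thm:unbounded}\\
\midrule
$H=h+2$, $H$ odd & $q=2$ & $2^{O(H^2)}$ & $2^{o(H^2)}$ & \ref{thm:narrow}, \ref{thm:quadratic}\\
$H=h+1$, $H$ odd & $q=3$ & $2^{O(H^2)}$ & $2^{o(H^2)}$ & \ref{thm:narrow}, \ref{thm:quadratic}\\
\midrule
$H=h+1$, $H$ odd & $q=2$ & $2^{O(H\log H)}$ & $2^{o(H)}$ & \ref{thm:narrow}, \ref{thm:equi}\\
$H=h+1$, $H$ even & $q\le3$ & $2^{O(H\log H)}$ & $2^{o(H)}$ & \ref{thm:narrow}, \ref{thm:equi}\\
$H=h$ & any & $2^{O(H\log H)}$ & $2^{o(H)}$ & \ref{thm:narrow}, \ref{thm:equi}\\
\bottomrule
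\end{tabular}
\end{table}

\section{Preliminaries}
\label{sec:prelim}

\paragraph*{Notation}
We assume $\Sigma=\{0,\dots,q-1\}$ and $n\ge2$, and identify rows with vectors. For $x,y\in\Sigma^d$, let $D_{xy}:=\{j\mid x_j\neq y_j\}$ and $\Delta(x,y):=|D_{xy}|$. A \emph{solution} is a set of columns that meets $D_{xy}$ for all rows $x\neq y$, and $\opt(S)$ is the minimum size of a solution. The \emph{ball} $\Ball(c,\rho)$ is the set of rows at distance at most $\rho$ from $c\in\Sigma^d$; its center $c$ need not be a row. Permuting the symbols within a column changes neither distances nor solutions. Thus, we can turn any vector $c$ into $\mathbf0$, which we call \emph{centering at~$c$}.

The \emph{support} of a row $x$ is $W_x:=\{j\mid x_j\neq0\}$, and its \emph{weight} is $w(x):=|W_x|$. The \emph{overlap} of two distinct rows $x$ and $y$ is
\[
\omega(x,y):=w(x)+w(y)-\Delta(x,y).
\]
A column $j\in W_x\cap W_y$ contributes two to the overlap if $x_j=y_j$, and one otherwise. No other column contributes. In particular, overlaps in binary matrices are even.

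Column $j$ \emph{contains} row $x$ if $j\in W_x$. It is \emph{private} to $x$ if it contains no other row. A set $K$ of columns \emph{covers} $x$ if $W_x\cap K\neq\emptyset$, and $x$ is a \emph{leaf at $j$} if $W_x\cap K=\{j\}$. In constructions, all unspecified entries are~$0$. The notation $O^*$ hides factors $(nd)^{O(1)}$.

\paragraph*{Basic Facts}
The following facts are standard. The first is the argument behind Bondy's theorem~\cite{Bon72}.

\begin{observation}\label{obs:basic}\mbox{}
\begin{compactenum}[(a)]
\item If the rows have $m$ different restrictions to a column set $K$, then $\opt(S)\le|K|+n-m$.
\item An optimal solution can be found in $O^*(H^{\opt(S)})$ time.
\item Let $J$ be a set of columns, each containing at most two rows. For any set $Y$ of rows, a smallest subset of $J$ covering $Y$, if one exists, can be found in polynomial time.
\end{compactenum}
\end{observation}

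\begin{proof}
For (a), as long as two rows coincide, add a column in which they differ; this increases the number of restrictions. For (b), branch on the at most $H$ columns in which two still coinciding rows differ, with increasing depth bounds. Part (c) is an edge cover problem: take a maximum matching~\cite{Edm65} among the columns containing two rows of $Y$, and add one column for each unmatched row of~$Y$.
\end{proof}

\begin{lemma}\label{lem:leaves}
Every solution $K$ has the following properties.
\begin{compactenum}[(L1)]
\item At most one row is not covered.
\item Two leaves at the same column have different symbols in that column.
\end{compactenum}
If all overlaps are at most two, then every set $K$ with these properties is a solution.
\end{lemma}

\begin{proof}
Two rows violating (L1) or (L2) coincide on $K$. Conversely, if $x$ and $y$ coincide on~$K$, then $W_x\cap K=W_y\cap K$ and $\omega(x,y)\ge2|W_x\cap K|$. If $\omega(x,y)\le2$, then $|W_x\cap K|\le1$, and so $x$ and $y$ violate (L1) or (L2).
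\end{proof}

\paragraph*{Exponential Time Hypothesis}
We use two consequences of the ETH~\cite{IPZ01}: 3-SAT with $m$ clauses and \VC{} with $m$ edges cannot be solved in $2^{o(m)}$ times polynomial time. The minimum size of a vertex cover of the graph under consideration is denoted by~$\tau$.

\section{Arbitrary Alphabets and the Range of Differences}
\label{sec:dichotomy}

For $q\in\{2,3,\dots\}\cup\{\infty\}$ and integers $1\le\alpha\le\beta$, consider the following problem. The value $q=\infty$ means that the alphabet is unrestricted.

\problemdef{\qDV{q}{\alpha}{\beta}}{A matrix $S$ with at most $q$ symbols, $h=\alpha$, and $H=\beta$, and $k\in\mathbb N$.}{Is $\opt(S)\le k$?}

\begin{theorem}\label{thm:main}
\qDV{q}{\alpha}{\beta} is polynomial-time solvable if
\begin{compactenum}[(i)]
\item $\beta=\alpha$ or $\beta\le2$, or
\item $\beta=3$ and $q<\infty$, or
\item $\beta=\alpha+1$ and $q\le3$, or
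\item $\beta=\alpha+2$, $\alpha$ is odd, and $q=2$.
\end{compactenum}
In all other cases, it is NP-complete.
\end{theorem}

Figure~\ref{fig:landscape} shows the classification. We prove the hardness results in Section~\ref{sec:hard} and give the algorithms in Sections~\ref{sec:small} and~\ref{sec:narrow}.

\begin{figure}[t]
\centering
\begin{tabular}{c|cccccccc}
$\beta=8$ & 2 & 2 & 2 & 2 & 2 & 2 & 4 & P\\
$\beta=7$ & 2 & 2 & 2 & 2 & 3 & 4 & P\\
$\beta=6$ & 2 & 2 & 2 & 2 & 4 & P\\
$\beta=5$ & 2 & 2 & 3 & 4 & P\\
$\beta=4$ & 2 & 2 & 4 & P\\
$\beta=3$ & $\infty$ & $\infty$ & P\\
$\beta=2$ & P & P\\
$\beta=1$ & P\\
\hline
$\alpha$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8
\end{tabular}
\caption{The alphabet size at which NP-completeness begins. All smaller alphabets are tractable, and P marks cells that are tractable even for $q=\infty$. The entries~2 are due to~\cite{FBNS16}.}
\label{fig:landscape}
\end{figure}

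\subsection{NP-Completeness for Larger Alphabets}
\label{sec:hard}

Membership in NP is clear, and hardness for one value of $q$ carries over to all larger values. We use the hardness half of the binary dichotomy.

\begin{theorem}[Froese et al.~\cite{FBNS16}]\label{thm:binary}
\qDV{2}{\alpha}{\beta} is NP-complete whenever $\beta\ge2\lceil\alpha/2\rceil+2$.
\end{theorem}

The new cases come from the following effect. Two rows that use a common column with different symbols come closer by only one. With four symbols, three rows can do so at once, and this suffices to model a vertex of degree three.

\begin{theorem}\label{thm:finite}
For every $r\ge2$, \qDV{q}{\alpha}{\beta} is NP-complete if $(q,\alpha,\beta)$ equals
\[
\text{(a) }(4,\,2r-1,\,2r),\qquad\text{(b) }(4,\,2r,\,2r+1),\qquad\text{or (c) }(3,\,2r-1,\,2r+1).
\]
\end{theorem}

\begin{proof}
\VC{} is NP-complete on graphs of maximum degree three~\cite{GJS76}. Subdividing an edge twice increases $\tau$ by exactly one~\cite{Pol74}. After doing so for all edges, a proper edge coloring with three colors is easy to find: give distinct colors to the edges at each original vertex, and then color the middle edges greedily. Thus, let $G=(V,E)$ be a graph with a proper edge coloring $\chi\colon E\to\{1,2,3\}$ and with at least two adjacent edges.

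The matrix $S$ has one row for each edge and three \emph{spare} rows, to which we assign the colors $1$, $2$, and~$3$. Its columns are the following.
\begin{compactitem}
\item For each vertex $v$, there is a column containing the edges at $v$. The entry of an edge $e$ is $\chi(e)$ in (a) and (b), and $1$ in (c).
\item Each row receives private columns with entry $1$ until its weight is $r$.
\item In (b) and (c) only, there is a further column $\js$, in which a row of color $i$ has entry $i-1$.
\end{compactitem}
In (a), adjacent edges have distance $2r-1$, and all other pairs have distance $2r$. Adjacent edges have different colors, so their distance is $2r$ in (b) and $2r-1$ in (c). All other pairs in (b) and (c) have distance $2r$ if their colors agree, and $2r+1$ otherwise. Hence, $h$ and $H$ have the required values. We claim that $\opt(S)=\tau+2$ in (a) and $\opt(S)=\tau+1$ in (b) and (c).

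For the upper bounds, take a minimum vertex cover. In (a), add one private column for each of two spare rows. This gives a solution, since only one row is uncovered and no column repeats a nonzero symbol. In (b) and (c), add $\js$ instead. This gives a solution, since rows of the same color have disjoint supports outside~$\js$, and the vertex cover misses only the spare row of each color.

For the lower bounds, let $K$ be a solution and $K':=K\setminus\{\js\}$. Suppose that $K'$ fails to cover $u$ edges and $u'$ spare rows. Remove from $K'$ the at least $3-u'$ private columns of spare rows, replace each private column of an edge by one of its endpoints, and add an endpoint of each uncovered edge. This yields a vertex cover, and so $|K'|\ge\tau+3-(u+u')$. If $\js\notin K$, which is always so in (a), then $u+u'\le1$ and $|K|\ge\tau+2$. If $\js\in K$, then $K'$ misses at most one row of each color. Hence, $u+u'\le3$ and $|K|\ge\tau+1$.
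\end{proof}

If the column $\js$ may have arbitrarily many symbols, then distance three is enough.

\begin{theorem}\label{thm:unbounded}
For $\alpha\in\{1,2\}$, \qDV{\infty}{\alpha}{3} is NP-complete. Unless the ETH fails, it cannot be solved in $O^*(2^{o(q)})$ time on matrices with $q$ symbols.
\end{theorem}

\begin{proof}
We reduce from \VC{}. By deleting isolated vertices and selecting the neighbors of degree-one vertices, we may assume that $G=(V,E)$ has minimum degree at least two. Number the edges $1,\dots,m$. The matrix has a column $\js$, a column for each vertex, and a row $(e,v)$ for each edge $e$ and each endpoint $v$ of~$e$. This row has entry $e$ in column~$\js$. In column $v$, it has entry $1$ if $\alpha=1$ and entry $e$ if $\alpha=2$. Two rows with the same edge have distance two, two rows with the same vertex have distance $\alpha$, and all other pairs have distance three.

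A set $K\ni\js$ is a solution if and only if $K\setminus\{\js\}$ is a vertex cover. A solution without $\js$ includes every vertex $v$, since otherwise two rows with vertex $v$ are uncovered. Its size is thus $|V|\ge\tau+1$. Hence, $\opt(S)=\tau+1$. Both claims follow, since the alphabet has $m+1$ symbols.
\end{proof}

These results give the hardness half of Theorem~\ref{thm:main}. Indeed, suppose that none of (i)--(iv) holds, so that $\beta>\alpha$ and $\beta\ge3$. If $\beta=3$, then $q=\infty$ and Theorem~\ref{thm:unbounded} applies. Let $\beta\ge4$. If $\beta=\alpha+1$, then $q\ge4$ and Theorem~\ref{thm:finite}(a) or (b) applies. If $\beta=\alpha+2$ and $\alpha$ is odd, then $q\ge3$ and Theorem~\ref{thm:finite}(c) applies. Theorem~\ref{thm:binary} covers everything else.

\subsection{Polynomial-Time Solvability for Small Distances}
\label{sec:small}

We first consider $H\le3$. Here, each row has at most one nonzero entry outside a set of $H$ columns.

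\begin{theorem}\label{thm:small}
\DV{} is solvable in polynomial time if $H\le2$, for arbitrary alphabets, and in $O^*(2^{O(q)})$ time if $H=3$.
\end{theorem}

\begin{proof}
Choose rows $y,z$ with $\Delta(y,z)=H$, let $Z:=D_{yz}$, and center at $y$. For a row $x$, let $a:=|W_x\setminus Z|$, and let $b$ be the number of columns in $Z$ where $x$ differs from both $y$ and~$z$. Then
\[
H+2a+b=\Delta(x,y)+\Delta(x,z)\le2H,
\]
and thus $a\le1$. Call $x$ \emph{outer} if $a=1$. Outer rows satisfy $b\le H-2$. Hence, they have at most four different restrictions to $Z$ if $H\le2$, and at most $12q$ if $H=3$.

We try all choices of $K_0=K\cap Z$ for the solution $K$. We skip $K_0$ if even adding all columns outside $Z$ does not give a solution. Otherwise, group the rows by their restriction to~$K_0$. Two rows of one group differ outside $Z$, and each has at most one nonzero entry there. Consequently, for a set $K_1$ of columns outside $Z$, the union $K_0\cup K_1$ is a solution if and only if $K_1$ leaves at most one row of each group uncovered.

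A group without outer rows has a single row and can be ignored. Let $g$ be the number of other groups. We find a smallest $K_1$ by dynamic programming over the columns outside~$Z$. The state is the set of groups that already have an uncovered row, initially those with a non-outer row. Discarding a column makes exactly the rows contained in it uncovered, and is allowed if no group thereby obtains a second uncovered row. This takes $O^*(2^g)$ time, where $g\le4$ for $H\le2$ and $g\le12q$ for $H=3$.
\end{proof}

\subsection{Polynomial-Time Solvability for Narrow Matrices}
\label{sec:narrow}

We treat all remaining tractable cases of Theorem~\ref{thm:main} with one algorithm.

\begin{definition}
A matrix with $H\ge2$ is \emph{narrow} if one of the following holds:
\begin{compactenum}[(N1)]
\item $H=h$;
\item $H=h+1$ and $q\le3$;
\item $H=h+2$, $H$ is odd, and $q=2$.
\end{compactenum}
We write $r:=\lfloor H/2\rfloor$. A vector $c\in\Sigma^d$ is a \emph{hub} if $|\Ball(c,r)|\ge4H$.
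\end{definition}

Every narrow matrix satisfies $2r-1\le h\le H\le2r+1$. We will show that a matrix without a hub has a small solution, and that a hub forces all overlaps to be small. We start with the rows in a single ball.

\begin{lemma}\label{lem:ball}
Let $S$ be narrow.
\begin{compactenum}[(a)]
\item At most one row in $\Ball(\mathbf0,r)$ has weight less than $r$, and any two rows in $\Ball(\mathbf0,r)$ have overlap at most one.
\item Each column contains at most two rows of $\Ball(\mathbf0,r)$, and if it contains two, then their symbols differ.
\item For any four rows, there is at most one $c$ such that $\Ball(c,r)$ includes them all. A hub, if there is one, can be found in polynomial time.
\end{compactenum}
\end{lemma}

\begin{proof}
Two rows of weight less than $r$ would have distance at most $2r-2<h$. Two rows in the ball have overlap at most $2r-h\le1$. This proves (a) and shows that no two of these rows have the same nonzero symbol in a column. For $q\le3$, this gives (b). In case (N1), we have $2r-h\le0$, so the supports are even disjoint.

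For (c), center at $c$ and apply (b). It follows that $c_j$ is the only symbol that occurs more than once in column $j$ among the four rows. Thus, every hub can be read off from some four rows, and we can try all quadruples.
\end{proof}

\begin{lemma}\label{lem:nohub}
If a narrow matrix $S$ has no hub, then $\opt(S)\le2000H$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:basic}(a), we may assume $n>2000H$. We greedily choose a set $X$ of $13$ rows such that
\begin{equation}\label{eq:spread}
\text{no ball of radius $r$ includes five rows of $X$.}
\end{equation}
In each step, we must avoid the at most $12$ chosen rows and every ball of radius $r$ that includes four of them. By Lemma~\ref{lem:ball}(c), this excludes at most $12+\binom{12}{4}\cdot4H\le2000H$ rows, so the choice is possible. Let $K$ be the set of columns on which $X$ is not constant. Comparing one row of $X$ with the other twelve gives $|K|\le12H$. If $K$ is a solution, then we are done.

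Otherwise, consider any two rows $y\neq z$ that coincide on $K$. All rows of $X$ then agree on~$D_{yz}$. Let $c$ be the vector that equals the rows of $X$ on $D_{yz}$ and equals $y$ and $z$ elsewhere. For every $x\in X$, we have
\begin{equation}\label{eq:between}
\Delta(x,y)=\Delta(x,c)+\Delta(c,y)\qquad\text{and}\qquad\Delta(x,z)=\Delta(x,c)+\Delta(c,z).
\end{equation}
Adding these equations and using $\Delta(c,y)+\Delta(c,z)\ge\Delta(y,z)\ge h$ yields
\[
\Delta(x,c)\le H-h/2.
\]
If $H=h$ or $H=2r$, then the right-hand side is at most $r+1/2$, contradicting~\eqref{eq:spread}. Hence, $H=2r+1>h$ and $q\le3$. The right-hand side is then at most $r+3/2$, so $X\subseteq\Ball(c,r+1)$. By~\eqref{eq:spread}, some $x\in X$ has $\Delta(x,c)=r+1$. Now~\eqref{eq:between} implies $y,z\in\Ball(c,r)$.

Finally, $c$ does not depend on $y$ and $z$. Suppose that $X\subseteq\Ball(c,r+1)\cap\Ball(c',r+1)$ and $c_j\neq c'_j$. Since $q\le3$, five rows of $X$ have the same symbol $a$ in column $j$. By symmetry, assume $a\neq c_j$. Changing $c_j$ to $a$ gives a vector within distance $r$ of these five rows, contradicting~\eqref{eq:spread}.

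Thus, all rows that are not unique on $K$ lie in one ball of radius $r$. There are fewer than $4H$ of them, and Observation~\ref{obs:basic}(a) yields $\opt(S)\le12H+4H$.
\end{proof}

\begin{lemma}\label{lem:weights}
If $S$ is narrow and $\mathbf0$ is a hub, then $h-r\le w(y)\le H-r$ for every row~$y$.
\end{lemma}

\begin{proof}
The triangle inequality through a row of $\Ball(\mathbf0,r)$ gives $w(y)\le H+r$. By Lemma~\ref{lem:ball}(b), the supports of at most $2(H+r)\le3H$ rows of this ball meet $W_y$. Since $4H>3H+1$, Lemma~\ref{lem:ball}(a) provides a row $x$ of weight exactly $r$ with $W_x\cap W_y=\emptyset$. Then $x\neq y$, and $\Delta(x,y)=r+w(y)$ lies between $h$ and $H$.
\end{proof}

We can now give the algorithm. Together with Theorem~\ref{thm:small}, it completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:narrow}
On narrow matrices, \DV{} is solvable in
\begin{compactenum}[1.)]
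\item $O^*(2^{O(H^2)})$ time in case (N3), and in case (N2) with $q=3$ and odd $H$;
\item $O^*(2^{O(H\log H)})$ time in all other cases.
\end{compactenum}
\end{theorem}

\begin{proof}
We search for a hub using Lemma~\ref{lem:ball}(c). If there is none, then Lemma~\ref{lem:nohub} and Observation~\ref{obs:basic}(b) solve the instance in $O^*(2^{O(H\log H)})$ time. Otherwise, center at a hub. Let $A:=\Ball(\mathbf0,r)$, and let $B$ be the set of the other rows. By Lemma~\ref{lem:weights}, all rows in $B$ have weight $r+1$.

\medskip
\textbf{Case I} ($B=\emptyset$).
By Lemma~\ref{lem:ball}, all overlaps are at most one, and (L2) holds for every set of columns. By Lemma~\ref{lem:leaves}, the solutions are exactly the sets covering all rows but at most one. Each column contains at most two rows. We therefore try each row as the exempt one and apply Observation~\ref{obs:basic}(c).

\medskip
From now on, let $B\neq\emptyset$. Lemma~\ref{lem:weights} implies $H=2r+1$, and $|A|\ge2$ implies $h\le2r$. Hence, either (N2) holds with $h=2r$, or (N3) holds with $h=2r-1$. We have
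\[
w(x)+w(y)-H\le\omega(x,y)\le w(x)+w(y)-h,
\]
and overlaps are even in case (N3). This gives the following properties.
\begin{compactenum}[(P1)]
\item The rows in $A$ have pairwise disjoint supports.
\item Any two rows in $B$ have overlap one or two.
\item A row in $A$ and a row in $B$ have overlap at most two, and at most one in case (N2).
\end{compactenum}
In particular, (L1) and (L2) characterize the solutions.

\medskip
\textbf{Case II} ((N2) holds and $q=2$).
Overlaps are even, so by (P1) and (P3) all columns containing a row of $A$ are private. By Lemma~\ref{lem:weights}, all rows of $A$ have weight $r$. Choose two of them, $x$ and $x'$, and let $S'$ be $S$ without row $x$. Every solution covers $x$ or $x'$. By symmetry, some optimal solution covers $x$. The columns in $W_x$ are zero in $S'$, so $\opt(S')\le\opt(S)-1$. Observation~\ref{obs:basic}(a) gives the reverse inequality. We delete $x$, decrease $k$ by one, and restart. The matrix $S'$ is binary with distances in $\{2r,2r+1\}$. So it is narrow, and only Cases I and II can occur for it.

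\medskip
In the last two cases, (N3) holds, or (N2) holds with $q=3$.

\medskip
\textbf{Case III} ($|B|\le2(r+1)^2$).
We express (L1) and (L2) by scores. A selected column gives one point to each row that it contains. In addition, for each nonzero symbol, it may give one bonus point to one row that has this symbol in the column. A row scores zero if and only if it is uncovered, and it scores one if and only if it is a leaf without a bonus. Thus, $K$ is a solution if and only if the bonuses can be assigned such that no row scores exactly one and at most one row scores zero.

By (P1), we can order the columns such that the support of each row in $A$ is an interval. We process the columns in this order. A row of $A$ is \emph{finished} once its interval has been processed, or from the start if its support is empty. A state consists of
\begin{compactitem}
\item the scores, capped at two, of all rows in $B$ and of the row of $A$ whose interval is being processed, if any, and
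\item the number of finished rows with score zero.
\end{compactitem}
For each state, we store the minimum number of selected columns. We discard a state if a finished row has score one or two finished rows have score zero. At the end, we check the condition for all rows, including those in~$B$. There are $O(3^{|B|})$ states per column and $O(n^2)$ transitions per state. The running time is thus $O^*(2^{O(H^2)})$.

\medskip
\textbf{Case IV} ($|B|>2(r+1)^2$).
We first show that some column contains all of $B$. Fix $x\in B$. By (P2), each row of $B$ is nonzero in one of the $r+1$ columns of $W_x$. There are at most two nonzero symbols, so more than $r+1$ rows of $B$ have the same nonzero symbol in some column~$\js$. By (P2), their supports are pairwise disjoint outside~$\js$. A row of $B$ with a zero in column $\js$ would have to meet all of these disjoint sets, which is impossible with weight $r+1$. Hence, $\js$ contains all of~$B$.

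For $a\in\Sigma$, let the \emph{class} $V_a$ consist of the rows with symbol $a$ in column~$\js$. Rows of the same class have disjoint supports outside $\js$. For $a=0$, this follows from $V_0\subseteq A$ and (P1). For $a\neq0$, it holds because $\js$ already contributes two to their overlap.

Moreover, each column $j\neq\js$ contains at most two rows. In case (N3), it contains at most one row from each of the two classes. In case (N2), no two rows have the same nonzero symbol in column $j$. This follows from (P1) and (P3) if one of the rows is in $A$. If both are in $B$, then it follows from (P2), since $\js$ contributes at least one to their overlap.

\emph{Solutions with $\js$.} A set $K\ni\js$ is a solution if and only if $K\setminus\{\js\}$ leaves at most one row of each class uncovered. We try all $O(n^3)$ choices of exempt rows and apply Observation~\ref{obs:basic}(c).

\emph{Solutions without $\js$ in case (N2).} As just shown, (L2) holds for every set avoiding~$\js$. We find the best such solution as in Case~I.

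\emph{Solutions without $\js$ in case (N3).} These matter only if no optimal solution includes~$\js$. Suppose so, and let $K$ be optimal. For each $j\in K$, the set $(K\setminus\{j\})\cup\{\js\}$ is not a solution. Hence, $K\setminus\{j\}$ leaves two rows of one class uncovered. But $K$ has at most one uncovered row by (L1), and at most one leaf at $j$ by (L2). So there is an uncovered row $u$, say in $V_a$, and every $j\in K$ has exactly one leaf, which also lies in $V_a$. Each column of $K$ contains at most one row of $V_a$. It follows that
\begin{equation}\label{eq:star}
\parbox{0.82\linewidth}{$K$ consists of one column from $W_x\setminus\{\js\}$ for each $x\in V_a\setminus\{u\}$, and each row of $V_{1-a}$ is contained in at least two columns of $K$.}
\end{equation}
Conversely, every set of the form~\eqref{eq:star} satisfies (L1) and (L2), and so is a solution of size $|V_a|-1$.

For given $a$ and $u$, such a set exists if and only if two conditions hold. First, the sets $W_x\setminus\{\js\}$ in~\eqref{eq:star} are nonempty. Second, we can assign to each $y\in V_{1-a}$ two rows of $V_a\setminus\{u\}$ that each share a column other than $\js$ with $y$, such that no row is assigned twice. This is a bipartite matching problem with two copies of each~$y$. We solve it for all $a$ and $u$, and return the best solution found in Case~IV.

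\medskip
Cases I, II, and IV take polynomial time, and Case II causes fewer than $n$ restarts. Case~III occurs only for the matrices in Statement~1.
\end{proof}

\section{Distinct Vectors with Growing Distances}
\label{sec:growing}

We now show that the exponential dependence on $H$ in Theorem~\ref{thm:narrow} is necessary. Both reductions control the choice of columns by the following immediate consequence of (L1).

\begin{observation}\label{obs:budget}
Let $A$ be a set of rows with pairwise disjoint supports, and let $K$ be a solution with $|K|\le|A|-1$. Then exactly one row of $A$ is uncovered, and $K$ consists of one column from the support of each other row of $A$. In particular, every column of $K$ has a leaf in $A$, and all rows outside $A$ are covered.
\end{observation}

We begin with matrices in which all distances are equal.

\begin{theorem}\label{thm:equi}
If the distances are part of the input, then \DV{} is NP-complete on binary matrices with $H=h$. Unless the ETH fails, it cannot be solved on them in $O^*(2^{o(H)})$ time. The same holds for binary matrices with $H=h+1$, for either parity of~$H$.
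\end{theorem}

\begin{proof}
We reduce from deciding whether a cubic graph $G=(V,E)$ has a proper edge coloring with three colors. Holyer~\cite{Hol81} proved this problem NP-complete by a reduction from 3-SAT. His reduction uses a constant number of vertices per clause and per literal occurrence, so the ETH excludes running time $2^{o(|V|)}$.

Let $B:=V\times\mathbb Z_3$, whose second coordinate we regard as a color. Partition $B$ into a set $P$ of pairs such that the two elements of each pair have different colors. For example, as $|V|$ is even, we can pair $(v_{2i-1},c)$ with $(v_{2i},c+1)$. Let $A$ consist of $E$, $P$, and one spare element. Then $|A|-1=2|E|=|B|$. The rows are the elements of $A\cup B$. We first create the \emph{useful} columns:
\begin{compactitem}
\item for each edge $e=uv$ and each color $c$, a column containing $e$, $(u,c)$, and $(v,c)$;
\item for each $\pi=\{b,b'\}\in P$, a column containing $\pi$, $b$, and $b'$.
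\end{compactitem}
So far, any two rows share at most one column. Next, add columns containing two rows each, until every $a\in A$ and $b\in B$ share exactly one column and any two rows of $B$ share exactly two. No column contains two rows of $A$, and all weights are at most $r:=3|A|$. Finally, add private columns until the rows of $A$ have weight $r$ and those of $B$ have weight $r+2$. The distances within $A$, between $A$ and $B$, and within $B$ are $2r$, $(2r+2)-2$, and $(2r+4)-4$. Hence, $h=H=2r=O(|V|)$. Set $k:=|A|-1$.

Given a proper coloring, select for each edge the column of its color, and select the columns of all pairs in $P$. Only the spare row is uncovered. The other rows of $A$ are leaves at different columns. Each row of $B$ lies in exactly one selected edge column and one pair column. Two rows of $B$ cannot agree in both, since they would have equal and different colors at once. So we have a solution of size~$k$.

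Conversely, let $K$ be a solution of size at most $k$. By Observation~\ref{obs:budget} and (L2), every row of $B$ is covered and is not a leaf. It thus lies in at least two columns of $K$. But $|K|=|B|$, and no column contains more than two rows of $B$. Hence, each column of $K$ contains exactly two rows of $B$, and each row of $B$ lies in exactly two columns of~$K$. Each column of $K$ also contains a row of $A$, so it is useful. The spare row is therefore the uncovered one, and $K$ consists of all pair columns and one column per edge. Each $(v,c)$ then lies in exactly one selected edge column, which means that the selected colors form a proper coloring.

The spare row has at least two identical private columns. Adding another copy or deleting one does not change the optimum. It gives $(h,H)=(2r,2r+1)$ or $(h,H)=(2r-1,2r)$, respectively.
\end{proof}

In this reduction, every row of $B$ meets every row of $A$, which forces $H\ge|A|$. In the two cases of Theorem~\ref{thm:narrow}, Statement~1, only the rows of $B$ have to meet each other. An affine plane achieves this with weights $O(\sqrt{|B|})$.

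\begin{theorem}\label{thm:quadratic}
Unless the ETH fails, \DV{} cannot be solved in $O^*(2^{o(H^2)})$ time on binary matrices with odd $H=h+2$, nor on ternary matrices with odd $H=h+1$.
\end{theorem}

\begin{proof}
We reduce from 3-SAT. We may assume that each literal occurs at most twice, by replacing the occurrences of a variable by fresh copies that are linked by a cycle of implications~\cite{Tov84}. Next, we replace each occurrence of a literal $\ell$ by a fresh variable $y$ and add the clause $(\neg y\vee\ell)$. Both steps preserve satisfiability and increase the size only linearly. In the resulting formula with $m$ clauses,
\begin{compactitem}
\item each clause has at most three literals, on distinct variables,
\item each literal occurs in at most two clauses, and
\item each clause has at most one literal that also occurs in another clause.
\end{compactitem}

\emph{Construction.}
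The row set $A$ consists of a row for each variable, a \emph{helper} row for each clause, and one spare row. The row set $B$ consists of a row for each clause and, in the ternary case only, a \emph{partner} row for each clause. The nonzero entries of the rows in $B$ are~$1$. Those of the rows in $A$ are $1$ in the binary case and $2$ in the ternary case.

For each literal, create a column containing the row of its variable and the rows of the clauses in which it occurs. For each clause, create a \emph{helper column} containing its clause row, its helper row, and its partner row if there is one. Any two rows share at most one of these columns. The graph on $B$ that joins rows sharing a column has at most $m$ components, each with at most four rows.

Let $s:=\lceil\sqrt m\,\rceil$, and choose a prime $p$ with $4s\le p\le8s$. Distribute the components into at most $s$ groups of at most $s$ components each. Identify the rows of the $i$-th group with distinct points on the vertical line $\{i\}\times\mathbb F_p$ of the plane $\mathbb F_p^2$. For each non-vertical line, add a column containing the rows on that line. For any two rows of the same group that do not yet share a column, add a column containing just these two. Now any two rows of $B$ share exactly one column, and each row of $B$ has weight at most $4+p+(p-1)=:r$. Add private columns until the rows of $A$ have weight $r$ and those of $B$ have weight $r+1$. Set $k:=|A|-1$.

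The rows of $A$ have pairwise disjoint supports. The distances within $A$ and within $B$ are all~$2r$. A row of $A$ and a row of $B$ have distance $2r+1$ if they share no column. Otherwise, their distance is $2r-1$ in the binary case and $2r$ in the ternary case. Both possibilities occur, so $h$ and $H$ are as required, and $H^2=O(m)$. All overlaps are at most two.

\emph{Correctness.}
Given a satisfying assignment, select the columns of the true literals and all helper columns. These are $k$ columns, and only the spare row is uncovered. No clause row is a leaf. The leaves at a selected column are thus one row of $A$ and possibly one partner row, and these have different symbols. By Lemma~\ref{lem:leaves}, we have a solution.

Conversely, let $K$ be a solution of size at most $k$. By Observation~\ref{obs:budget}, it includes at most one literal of each variable, it covers all of $B$, and each of its columns contains a row of~$A$. Suppose that $K$ includes no literal of some clause. Then the row of this clause is a leaf at its helper column. In the binary case, the helper row is another leaf there with the same symbol. In the ternary case, the partner row is such a leaf, because the helper column is its only column containing a row of $A$. Both contradict (L2). Hence, the literals in $K$ satisfy the formula.

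An algorithm with running time $O^*(2^{o(H^2)})$ would therefore solve 3-SAT in $2^{o(m)}$ time.
\end{proof}

\section{Conclusion}
\label{sec:conc}

We classified \DV{} for every alphabet size and every pair of minimum and maximum Hamming distances. We also showed that, under the ETH, the tractable cases as a whole require time exponential in $H^2$, and we matched this bound.

Some questions remain. For the last three lines of Table~\ref{tab:results}, and in particular for $h=H$, we could not decide whether $O^*(2^{O(H)})$ time is possible or whether our $O^*(2^{O(H\log H)})$ bound is optimal. We also made no attempt to optimize constants or polynomial factors, and it would be interesting to reach the $O(n^3d)$ bound of~\cite{FBNS16} in the non-binary cases. Finally, one may ask for a dichotomy when the distances are restricted to an arbitrary finite set instead of an interval.

\end{document}
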